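\documentclass[12pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bf}{\thesubsection.}{3pt}{}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}

\title{{\bf Squared mixed volumes and the large-scale geometry of convex bodies}}
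\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Alexandrov-Fenchel inequality, the mixed intrinsic volume $V_k(K,L,C_1,\dots,C_{k-2})$ is a Lorentzian kernel in $K$ and $L$, so it maps convex bodies into a real hyperbolic space. We prove that the \emph{square} of this kernel is again Lorentzian, up to a factor polynomial in $k$. This holds for arbitrary Gau{\ss}ian bounded convex bodies in a Hilbert space, and in particular for all mixed volumes in $\R^k$. Conversely, every Lorentzian matrix is such a square up to a factor $4$, and a polynomial loss in $k$ is unavoidable. This describes the matrices of mixed volumes up to polynomial factors, for any number of bodies and in any dimension, and gives inequalities for mixed volumes that fail for intersection numbers on algebraic surfaces. We also characterise, up to an absolute constant, the volumes of the coordinate projections of codimension two of a convex body.
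\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The Alexandrov-Fenchel inequality is a reversed Cauchy-Schwarz inequality, and so it defines a hyperbolic distance. Debin and Fillastre \cite{DF} use the second intrinsic volume in this way to embed the homothety classes of Euclidean convex bodies into an infinite-dimensional real hyperbolic space. Long \cite{Lon} extends the embedding to a separable real Hilbert space $\mathcal H$. There the natural objects are the \emph{Gau{\ss}ian bounded} (\emph{GB}) convex bodies, \emph{i.e.} the non-empty compact convex sets with finite intrinsic volumes $V_k$.

The construction works in every degree. Let $k\geq2$, let $V_k(K_1,\dots,K_k)$ be the polarisation of $V_k$, and fix a family $\cC=(C_1,\dots,C_{k-2})$ of GB \emph{reference bodies}. When all the bodies lie in $\R^k$, this polarisation is the classical mixed volume. Call a symmetric non-negative kernel \emph{Lorentzian} if each of its finite principal submatrices has at most one positive eigenvalue. The Alexandrov-Fenchel inequality says that $V_k(\cdot,\cdot,\cC)$ is Lorentzian. Hence the set $\mathbb K_\cC$ of GB convex bodies with $V_k(K,K,\cC)>0$ carries the pseudodistance
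$$d_\cC(K,L)=\cosh^{-1}\left(\frac{V_k(K,L,\cC)}{\sqrt{V_k(K,K,\cC)\,V_k(L,L,\cC)}}\right)$$
and maps isometrically into a real hyperbolic space. The case $k=2$ is that of \cite{DF,Lon}.

In finite dimension, the pairs at distance zero are now classified \cite{XZ}. We are concerned with the complementary question: \emph{which part of the hyperbolic space do convex bodies occupy?} Equivalently, which Lorentzian matrices are of the form $V_k(K_i,K_j,\cC)$? This is the quadratic part of the problem of finding all inequalities between mixed volumes, which goes back to Heine \cite{Hei} and Shephard \cite{She}; see \cite{Huh} for a survey. In algebraic geometry there is no further restriction. Huang, Huh, Micha{\l}ek, Wang and Wang show that every rational Lorentzian matrix is proportional to an intersection matrix of nef divisors on an irreducible surface \cite{HHMWW}. For convex bodies, additional inequalities are known in the plane \cite{AS}.

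Our main result is that convex bodies obey a much stronger constraint, whatever the reference bodies and the dimension.

\begin{theorem}\label{thm_main}
There is an absolute constant $c$ with the following property. For every $k\geq2$ and every family $\cC$ of $k-2$ GB convex bodies in $\mathcal H$, there is a Lorentzian kernel $Q$ on the set of GB convex bodies such that
\begin{equation}\label{eq_main}
k^{-c}\,Q(K,L)\leq V_k(K,L,\cC)^2\leq k^{c}\,Q(K,L)\qquad\text{for all }K,L.
\end{equation}
Consequently, there is a map $\jmath$ from $\mathbb K_\cC$ to a real hyperbolic space with
$$\big|\,d_{\mathbb H}\big(\jmath(K),\jmath(L)\big)-2\,d_\cC(K,L)\big|\leq c\log k .$$
\end{theorem}

Thus \emph{twice} the hyperbolic distance between convex bodies is still a hyperbolic distance, up to a bounded error. At large scale, the space of convex bodies has curvature at most $-4$ rather than $-1$. Powers of exponent at most $1$ preserve kernels of hyperbolic type \cite{MP}, but squares in general do not, even approximately.

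For bodies in $\R^k$, one can obtain (\ref{eq_main}) with a factor $k^{O(k)}$ from John's theorem and Barvinok's comparison between mixed volumes of ellipsoids and mixed discriminants \cite{Bar}. That argument loses a factor for each reference body. The point of Theorem \ref{thm_main} is that the total loss is polynomial and does not involve the dimension. The result has a converse, and the order of the error is optimal:

\begin{theorem}\label{thm_sharp}
\begin{enumerate}[label=(\roman*), topsep=0pt, itemsep=0pt]
\item For every Lorentzian matrix $(Q_{ij})$, there are zonotopes $K_i$ such that $Q_{ij}\leq V_2(K_i,K_j)^2\leq 4\,Q_{ij}$ for all $i,j$.
\item For every $k\geq2$, there are reference polytopes in $\R^k$ for which the factor $k^c$ in (\ref{eq_main}) cannot be replaced by any number smaller than $(k/6)^{1/15}$.
\end{enumerate}
\end{theorem}

So, up to factors polynomial in the degree, the matrices of mixed volumes are exactly the entrywise square roots of Lorentzian matrices. Here is the constraint in the form of an inequality.

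\begin{corollary}\label{cor_chain}
There is an absolute constant $c$ such that for all $\cC$ as above, all $M\in\mathbb K_\cC$, and all GB convex bodies $K_0,\dots,K_N$ with $V_k(K_i,M,\cC)>0$,
\begin{equation}\label{eq_chain}
\frac{V_k(K_0,K_N,\cC)}{V_k(K_0,M,\cC)V_k(K_N,M,\cC)}\leq k^c\sum_{i=1}^N\frac{V_k(K_{i-1},K_i,\cC)}{V_k(K_{i-1},M,\cC)V_k(K_i,M,\cC)} .
\end{equation}
Moreover, $(\mathbb K_\cC,d_\cC)$ contains no isometric copy of a disc of the hyperbolic plane whose radius $R$ satisfies $\cosh R>7k^c$.
\end{corollary}

The constant does not depend on $N$. For a general Lorentzian kernel the best constant in (\ref{eq_chain}) is $N$, as three or more equally spaced points on a horocycle of large size show. So (\ref{eq_chain}) does not follow from the Alexandrov-Fenchel inequality, and it fails on algebraic surfaces. In the plane, (\ref{eq_chain}) holds with constant $1$ by the Pl\"ucker-type inequality of Averkov and Soprunov \cite{AS}. For $k=2$, the corollary shows that the convex set of \cite{Lon} only contains hyperbolic discs of universally bounded radius.

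When the reference bodies all coincide and the other bodies are segments, the loss disappears. For a convex body $C\subset\R^m$, let $p_{ij}(C)$ be the $(m-2)$-volume of its projection along the coordinate vectors $e_i$ and $e_j$. The problem of describing these numbers is raised in \cite{HHMWW} and \cite[\S1]{Huh}, where the proposed model is the set of Lorentzian matrices with zero diagonal, \emph{i.e.} the matrices $a_ia_j|y_i-y_j|^2$ with $y_i$ in a Euclidean space. Up to an absolute constant, the correct model is given by distances in $L^1$:

\begin{theorem}\label{thm_proj}
There is an absolute constant $c$ with the following property. Let $m\geq3$. For every convex body $C\subset\R^m$ with non-empty interior, there are numbers $a_i>0$ and distinct functions $f_i$ in an $L^1$-space such that
$$c^{-1}a_ia_j\|f_i-f_j\|_1\leq p_{ij}(C)\leq c\,a_ia_j\|f_i-f_j\|_1\qquad\text{for all }i\neq j.$$
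Conversely, for any such $a_i$ and $f_i$, some convex body $C\subset\R^m$ satisfies these inequalities.
\end{theorem}

The main tool for Theorem \ref{thm_main} is a version of Cramer's rule for convex bodies (Proposition \ref{prop_cramer}). The reference bodies are themselves points of the hyperbolic space. The rule shows that, away from these points, two segments that are close on the Gromov boundary are close as vectors. The boundary is therefore covered by $k-1$ charts in which the geometry is linear, and it remains to glue them. The charts are chosen with the help of the limit $O$ of high-dimensional balls studied in \cite{DF,Lon}, and this is what makes the estimates dimension-free. Theorem \ref{thm_proj} rests instead on the restricted Zhang inequality of Alonso-Guti\'errez and Brazitikos \cite{AB}.

Our descriptions hold up to factors, and we do not give an exact system of inequalities. Two further questions are left open: \emph{what is the best exponent in (\ref{eq_chain})?} And \emph{does (\ref{eq_chain}) hold with an absolute constant, for arbitrary $K_i$, when $C_1=\dots=C_{k-2}$?}

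\subsection*{Organisation of the article.} Section \ref{sec-2.A} and Section \ref{sec-2.B} recall mixed intrinsic volumes and Lorentzian kernels. Section \ref{sec-2.C} contains the estimates that remove the dimension. Cramer's rule is proved in Section \ref{sec-3.A}, the charts are built in Section \ref{sec-3.B}, and they are glued in Section \ref{sec-3.C}. Theorem \ref{thm_main}, Corollary \ref{cor_chain} and Theorem \ref{thm_sharp} are proved in Sections \ref{sec-4.A}, \ref{sec-4.B} and \ref{sec-4.C} respectively. Section \ref{sec-5} is devoted to Theorem \ref{thm_proj}.

\section{Mixed intrinsic volumes}
Throughout, $B^n$ is the unit ball of $\R^n\subset\mathcal H$ and $\kappa_n$ is its volume. The orthogonal projection onto a subspace $F$ is denoted by $P_F$. We write $X\lesssim Y$ if $X\leq k^cY$ for an absolute constant $c$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Since $k\geq2$, this notation absorbs absolute constants.

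\subsection{Definition and basic properties.}\label{sec-2.A}
It is convenient to use the normalisation $\V_m=m!\,V_m$, with $\V_0=1$. For convex bodies in $\R^n$ with $n\geq m$,
\begin{equation}\label{eq_def}
\V_m(K_1,\dots,K_m)=\frac{n!}{(n-m)!\,\kappa_{n-m}}\,V(K_1,\dots,K_m,B^n,\dots,B^n),
\end{equation}
where $V$ is the mixed volume in $\R^n$; the result does not depend on $n$ \cite[\S5.3]{Sch}. Thus $\V_m$ is symmetric, Minkowski linear, monotone and translation invariant in each argument, and it is continuous on the bodies of a fixed $\R^n$.

Intrinsic volumes of GB bodies are suprema over finite-dimensional subsets \cite{Che}. If finitely many GB bodies are exhausted by increasing sequences of polytopes with dense unions, all their mixed intrinsic volumes are therefore the limits of those of the polytopes (see also \cite{Dos}).

A vector $x$ used as an argument of $\V_m$ stands for the segment $[0,x]$. The function $x\mapsto\V_m(x,K_2,\dots,K_m)$ is a seminorm, and the projection formula \cite[Theorem 5.3.1]{Sch} reads
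\begin{equation}\label{eq_proj}
\V_m(x,K_2,\dots,K_m)=|x|\,\V_{m-1}(P_{x^\perp}K_2,\dots,P_{x^\perp}K_m).
\end{equation}

We adjoin to the convex bodies a symbol $O$, with the rule
$$\V_m(O,K_2,\dots,K_m):=\V_{m-1}(K_2,\dots,K_m).$$
Let $b_n=V_1(B^n)=n\kappa_n/\kappa_{n-1}\sim\sqrt{2\pi n}$. For bodies in $\R^n$, formula (\ref{eq_def}) gives $\V_m(B^n,K_2,\dots,K_m)=b_{n-m+1}\V_{m-1}(K_2,\dots,K_m)$. So, in any mixed intrinsic volume of finite-dimensional bodies, $O$ is the limit of $B^n/b_n$ as $n\to\infty$. By the Alexandrov-Fenchel inequality \cite[\S7.3]{Sch}, \cite{She} and a passage to the limit, $\V_k(\cdot,\cdot,\cC)$ is a Lorentzian kernel on the GB bodies together with $O$.

\subsection{Lorentzian kernels.}\label{sec-2.B}
Let $q$ be a Lorentzian kernel on a set. For any element $M$ with $q(M,M)>0$, the kernel
\begin{equation}\label{eq_psd}
\langle K,L\rangle:=q(K,M)q(L,M)-q(K,L)q(M,M)
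\end{equation}
is positive semi-definite, and $\langle K,K\rangle\leq q(K,M)^2$. The Cauchy-Schwarz inequality then gives \emph{Fenchel's inequality}
\begin{equation}\label{eq_fenchel}
q(K,L)q(M,M)\leq2\,q(K,M)q(L,M),
\end{equation}
which is trivial if $q(M,M)=0$.

\begin{lemma}\label{lem_klein}
Suppose that $q(M,M)>0$. On the elements with $q(K,M)>0$, set
$$\rho(K,L)=\frac{q(K,L)q(M,M)}{q(K,M)q(L,M)}.$$
Then $\rho\leq2$ and $\rho(K,K)+\rho(L,L)\leq2\rho(K,L)$, and $\sqrt\rho$ satisfies the triangle inequality. In particular, $\rho(K,L)\leq2\rho(K,H)+2\rho(H,L)$.
\end{lemma}
\begin{proof}
By (\ref{eq_psd}), there are vectors $x_K$ in the unit ball of a Hilbert space with $\rho(K,L)=1-(x_K,x_L)$. Put $t_K=\sqrt{\rho(K,K)}$. Then $2\rho(K,L)=|x_K-x_L|^2+t_K^2+t_L^2$, which gives the second assertion. For the third, apply the triangle inequality to the vectors $(x_K-x_H,t_K,0)$ and $(x_H-x_L,0,t_L)$.
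\end{proof}

We also use the upper half-space model. Given numbers $a_K,t_K\geq0$ and points $y_K$ of a Hilbert space, the kernel
\begin{equation}\label{eq_half}
a_Ka_L\left(|y_K-y_L|^2+t_K^2+t_L^2\right)
\end{equation}
is Lorentzian. Indeed, it is the Gram kernel of the vectors $a_K(1,|y_K|^2+t_K^2,y_K)$ for the form $\alpha\beta'+\alpha'\beta-2(y,y')$. Conversely, every Lorentzian matrix is the Gram matrix of vectors in the closed future cone of a Minkowski space. Choosing the point at infinity away from these vectors puts it in the form (\ref{eq_half}).

\subsection{Dimension-free estimates.}\label{sec-2.C}
All bodies in this subsection are finite-dimensional, and $\cA=(A_1,\dots,A_m)$ with $m\geq0$. The first lemma extends an inequality of Chevet \cite[(4.4.1)]{Che}, which corresponds to $m=0$.

\begin{lemma}\label{lem_chevet}
For every convex body $K$,
$$\V_{m+1}(K,\cA)^2-\V_{m+2}(K,K,\cA)\,\V_m(\cA)\leq2\pi\diam(K)^2\,\V_m(\cA)^2 .$$
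\end{lemma}
\begin{proof}
Work in $\R^n$ with $n$ large, and let $[K,L]=V(K,L,\cA,B^n,\dots,B^n)$. By approximation, assume that the bodies are smooth and positively curved, and that $0\in K$. Let $h$ be the support function of $K$ and let $R_j=\nabla^2h_{A_j}+h_{A_j}I$ on $S^{n-1}$. Define a field $\mathcal T$ of symmetric operators on the tangent spaces by
$$\tr(\mathcal TS)=D(S,R_1,\dots,R_m,I,\dots,I),$$
where $D$ is the mixed discriminant in dimension $n-1$. This field is divergence-free, and the integral formula for mixed volumes (see \cite[\S2]{SvH}) gives
$$n[K,K]=\int h^2\tr\mathcal T-(\mathcal T\nabla h,\nabla h),\qquad n[K,B^n]=\int h\tr\mathcal T,\qquad n[B^n,B^n]=\int\tr\mathcal T .$$
Write each $R_j$ as a sum of operators $y\otimes y$. This expresses $\mathcal T$ as a non-negative combination of orthogonal projections of rank $n-1-m$, so $\mathcal T\leq(\tr\mathcal T)I/(n-1-m)$. Since $|\nabla h|\leq\diam(K)$, the Cauchy-Schwarz inequality yields
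$$[K,B^n]^2-[K,K][B^n,B^n]\leq\frac{\diam(K)^2}{n-1-m}[B^n,B^n]^2 .$$
Now $[\cdot,\cdot]$ is proportional to $\V_{m+2}(\cdot,\cdot,\cA)$. Divide by $b_n^2$ and let $n\to\infty$, using $B^n/b_n\to O$ and $b_n^2/n\to2\pi$.
\end{proof}

\begin{lemma}\label{lem_first}
For every convex body $K$,
$$\big|\V_{m+1}(K,\cA)-V_1(K)\V_m(\cA)\big|\leq3m\diam(K)\,\V_m(\cA).$$
\end{lemma}
\begin{proof}
By continuity, assume that the $A_j$ have non-empty interior in some $\R^n$ with $n\geq m$. Let $t_j=\V_{j+1}(K,A_1,\dots,A_j)/\V_j(A_1,\dots,A_j)$, so that $t_0=V_1(K)$. For $j\geq1$, consider the kernel
$$q=\V_{j+1}(\cdot,\cdot,A_1,\dots,A_{j-1})/\V_{j-1}(A_1,\dots,A_{j-1})$$
and the form (\ref{eq_psd}) with $M=O$. Then $\langle K,A_j\rangle=q(A_j,O)(t_{j-1}-t_j)$ and $\langle A_j,A_j\rangle\leq q(A_j,O)^2$. Also $\langle K,K\rangle\leq2\pi\diam(K)^2$ by Lemma \ref{lem_chevet}. Hence $|t_j-t_{j-1}|\leq\sqrt{2\pi}\diam(K)$, and it remains to sum over $j$.
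\end{proof}

The norms defined by mixed intrinsic volumes are therefore Euclidean outside a subspace of small dimension.

\begin{lemma}\label{lem_norm}
Let $m<k\leq n$. Suppose that the $A_j$ have non-empty interior in $\R^n$ and that $\V_m(\cA)=1$. Consider the norm $N(x)=\V_{m+1}(x,\cA)$ on $\R^n$. Then $N(x)\leq3k|x|$, and there is a subspace $F$ with $\dim F\leq36k^2$ such that
$$N(x)\asymp N(P_Fx)+|P_{F^\perp}x| .$$
In particular, there is a linear map $T:\R^n\to\R^n$ with $|Tx|\leq N(x)\lesssim|Tx|$.
\end{lemma}
\begin{proof}
The first bound is Lemma \ref{lem_first} for a segment. Let $d=36k^2$. If $n\leq d$, take $F=\R^n$. Otherwise, choose $x_1,\dots,x_d$ in the unit ball of $N$ so as to maximise $|x_1\wedge\dots\wedge x_d|$, and let $E$ be their span. Let $F_i$ be the span of the $x_l$ with $l\neq i$. Let $\eta$ be the least of the numbers $\dist(x_i,F_i)$, attained for $F=F_i$. By maximality, $\dist(x,F)\leq\eta N(x)$ for every $x$.

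The coordinates of a unit vector $y\in E$ in the basis $(x_i)$ are at most $1/\eta$ in absolute value, so $N(y)\leq d/\eta$. On the other hand, apply Lemma \ref{lem_first} to a unit cube of $E$ with edges $e_1,\dots,e_d$. It gives $\sum_iN(e_i)\geq d-3k\sqrt d=d/2$. Hence $\eta\leq2d$.

It follows that $|P_{F^\perp}x|\lesssim N(x)$, and then $N(P_Fx)\leq N(x)+3k|P_{F^\perp}x|\lesssim N(x)$. The reverse bound is the triangle inequality. The last assertion follows from John's theorem in $F$.
\end{proof}

\section{Geometry of the space of segments}

\subsection{Cramer's rule.}\label{sec-3.A}
We write $\cA_{\setminus j}$ for the family $\cA$ with $A_j$ removed. When the $A_j$ are segments spanning a space that contains $x$, the next statement is a form of Cramer's rule. In finite dimension it is also a convex counterpart of the multihomogeneity of resultants (compare \cite{EK}).

\begin{proposition}\label{prop_cramer}
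Let $\cA=(A_1,\dots,A_m)$ be convex bodies in $\R^n$, with $1\leq m<n$. For every $x\in\R^n$,
$$\V_m(\cA)\,x\ \in\ \V_{m+1}(x,\cA)\,B^n+\sum_{j=1}^m\V_m(x,\cA_{\setminus j})\,(A_j-A_j).$$
\end{proposition}
\begin{proof}
We compare support functions at a unit vector $\xi$. Only the case $(x,\xi)>0$ matters, and by homogeneity we may assume that $(x,\xi)=1$. Let $w_j$ be the width of $A_j$ in the direction $\xi$. We must show that
\begin{equation}\label{eq_cramer}
\V_m(\cA)\leq\V_{m+1}(x,\cA)+\sum_jw_j\V_m(x,\cA_{\setminus j}).
\end{equation}
Let $\pi y=y-(y,\xi)x$ be the projection onto $\xi^\perp$ along $x$. Then $A_j$ lies in a translate of $\pi A_j+w_j[0,x]$. Expand by multilinearity. By (\ref{eq_proj}), the terms containing $x$ twice vanish, and $\pi$ can be omitted in the terms containing $x$ once. Hence
$$\V_m(\cA)\leq\V_m(\pi\cA)+\sum_jw_j\V_m(x,\cA_{\setminus j}).$$
Finally, express $\V_{m+1}(x,\cA)=\V_{m+1}(x,\pi\cA)$ by (\ref{eq_def}), and replace each ball by the smaller body $B^n\cap\xi^\perp$. All the bodies except $[0,x]$ then lie in $\xi^\perp$, and the resulting quantity is $(x,\xi)\V_m(\pi\cA)$. So $\V_m(\pi\cA)\leq\V_{m+1}(x,\cA)$, which proves (\ref{eq_cramer}).
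\end{proof}

\subsection{Linear charts.}\label{sec-3.B}
From now until the end of the proof of Lemma \ref{lem_seg}, the reference bodies $C_1,\dots,C_{k-2}$ have non-empty interior in some $\R^n$ with $n\geq k$, and they are scaled so that $\V_{k-2}(\cC)=1$. Let $q=\V_k(\cdot,\cdot,\cC)$, so that $q(O,O)=1$. We use the function $\rho$ of Lemma \ref{lem_klein} with $M=O$. A body $K$ is \emph{normalised} if $q(K,O)=1$; on normalised bodies, $\rho=q$. Let
$$\cS=\{u\in\R^n:q(u,O)=1\}$$
be the set of normalised segments. Note that $\rho(u,u)=0$ on $\cS$.

Put $H_0=O$ and $H_j=C_j/q(C_j,O)$ for $1\leq j\leq k-2$. These $k-1$ elements define norms
$$N_j(x)=q(x,H_j)$$
on $\R^n$, and Lemma \ref{lem_norm} applies to each of them. For $u\in\cS$, we have $N_j(u)=\rho(u,H_j)$ and $N_0(u)=1$. Define
$$r(u)=\min_jN_j(u),\qquad U_j=\{u\in\cS:N_j(u)=r(u)\},\qquad U_j^+=\{u\in\cS:N_j(u)\leq4r(u)\}.$$
The sets $U_j$ cover $\cS$. The triangle inequality for $\sqrt\rho$ shows that
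\begin{equation}\label{eq_nbhd}
u\in U_j\ \text{ and }\ \rho(u,v)\leq r(u)/9\quad\Longrightarrow\quad v\in U_j^+,
\end{equation}
because then $r(v)\geq\frac49r(u)$ and $N_j(v)\leq\frac{16}9r(u)$.

We shall use several times the following remark. If $u,v$ are unit vectors for a norm $N$, and $s$ is a real number of sign $\varepsilon=\pm1$, then
\begin{equation}\label{eq_sign}
\big|1-|s|\big|\leq N(u-sv),\qquad\text{hence}\qquad N(u-\varepsilon v)\leq2N(u-sv).
\end{equation}

For $u,v\in\cS$, set
$$D_j(u,v)=\min_{\varepsilon=\pm1}\big[N_j(u-\varepsilon v)+N_j(u)N_0(u-\varepsilon v)\big].$$
The following estimate is the heart of the proof.

\begin{proposition}\label{prop_key}
For all $u,v\in\cS$ and all $i$, we have $\rho(u,v)\leq2D_i(u,v)$. If $u\in U_i^+$, then $D_i(u,v)\lesssim\rho(u,v)$.
\end{proposition}
\begin{proof}
Let $y=u-\varepsilon v$. By (\ref{eq_proj}), $q(u,v)=q(u,y)$. If $y\neq0$, apply Lemma \ref{lem_klein} to $u$, $H_i$ and $y/N_0(y)$. This gives $q(u,y)\leq2N_i(u)N_0(y)+2N_i(y)$, which is the first assertion.

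For the second, write $\rho=\rho(u,v)$. Apply Proposition \ref{prop_cramer} with $m=k-1$, $\cA=(v,\cC)$ and $x=u$. Since $\V_{k-1}(u,\cC)=\V_{k-1}(v,\cC)=1$, there is $s\in[-1,1]$ such that
\begin{equation}\label{eq_z}
z:=u-sv\ \in\ \rho\,B^n+\sum_{j=1}^{k-2}d_j(C_j-C_j),\qquad d_j=\V_k(u,v,O,\cC_{\setminus j}).
\end{equation}
Fenchel's inequality (\ref{eq_fenchel}) for the kernel $\V_k(\cdot,\cdot,u,\cC_{\setminus j})$, with $(K,L,M)=(v,O,C_j)$, reads $d_j\,q(u,C_j)\leq2\,q(u,v)\,q(u,O)$. In other words,
$$d_j\,q(C_j,O)\leq2\rho/N_j(u).$$
A vector $y\in C_j-C_j$ spans a segment with a translate in $C_j$, so $N_l(y)\leq q(C_j,H_l)$. Moreover $N_l\leq3k$ on $B^n$ by Lemma \ref{lem_norm}, and $\rho(H_0,H_l)=N_0(u)=1$. Therefore (\ref{eq_z}) gives, for every $l$,
\begin{equation}\label{eq_Nz}
N_l(z)\leq3k\rho\sum_{j=0}^{k-2}\frac{\rho(H_j,H_l)}{N_j(u)} .
\end{equation}

Suppose that $u\in U_i^+$. Taking $l=0$ gives $N_0(z)\lesssim\rho/r(u)$, so $N_i(u)N_0(z)\lesssim\rho$. Taking $l=i$ and using
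$$\rho(H_j,H_i)\leq2N_j(u)+2N_i(u)\leq10N_j(u)$$
gives $N_i(z)\lesssim\rho$. It remains to replace $s$ by its sign $\varepsilon$. By (\ref{eq_sign}), $N_0(u-\varepsilon v)\leq2N_0(z)$ and $1-|s|\leq\min(1,N_0(z))$. Since $N_i(v)\leq2\rho+2N_i(u)$, we get
$$N_i(u-\varepsilon v)\leq N_i(z)+(1-|s|)N_i(v)\leq N_i(z)+2\rho+2N_i(u)N_0(z)\lesssim\rho .$$
This completes the proof.
\end{proof}

By Lemma \ref{lem_norm}, choose linear maps $T_j$ with $|T_jx|\leq N_j(x)\lesssim|T_jx|$. The \emph{charts} are the maps
$$G_j:\cS\to\R^n\otimes\R^n,\qquad G_j(u)=T_ju\otimes T_0u .$$
They satisfy $|G_j(u)|\leq N_j(u)$.

\begin{corollary}\label{cor_chart}
For all $u,v\in\cS$ and all $j$, we have $\rho(u,v)\lesssim|G_j(u)-G_j(v)|$. If $u$ or $v$ lies in $U_j^+$, then $|G_j(u)-G_j(v)|\lesssim\rho(u,v)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop_key}, it suffices to show that $\Delta=G_j(u)-G_j(v)$ satisfies $|\Delta|\asymp D_j(u,v)$. For $\varepsilon=\pm1$,
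\begin{equation}\label{eq_tensor}
\Delta=T_ju\otimes T_0(u-\varepsilon v)+\varepsilon\,T_j(u-\varepsilon v)\otimes T_0v,
\end{equation}
so $|\Delta|\leq D_j(u,v)$. Conversely, project the second tensor factor onto $(T_0v)^\perp$. This gives $|T_ju|\,|T_0(u-sv)|\leq|\Delta|$ for some $s\in\R$. If $\varepsilon$ is the sign of $s$, then $N_j(u)N_0(u-\varepsilon v)\lesssim|\Delta|$ by (\ref{eq_sign}). As $|T_0v|\gtrsim1$, the identity (\ref{eq_tensor}) now gives $N_j(u-\varepsilon v)\lesssim|\Delta|$ as well.
\end{proof}

\subsection{Gluing the charts.}\label{sec-3.C}
A priori only $\sqrt\rho$ satisfies the triangle inequality. We first show that $\rho$ itself almost does, along chains of any length.

\begin{lemma}\label{lem_chain}
For all $u_0,\dots,u_N\in\cS$, we have $\rho(u_0,u_N)\lesssim\sum_{i=1}^N\rho(u_{i-1},u_i)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sum on the right, let $\sigma=\sqrt\rho$, and assume that $\ell=\sigma(u_0,u_N)>0$. Put $\lambda=\ell/(3k)$. It suffices to prove that $\lambda^2\lesssim\Sigma$.

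The function $f=\sigma(u_0,\cdot)$ satisfies $|f(K)-f(L)|\leq\sigma(K,L)$. Divide $[0,\ell]$ into $k$ equal intervals. One of them contains none of the $k-1$ numbers $f(H_j)$ in its interior; let $I$ be its closed middle third. If no $f(u_i)$ lies in $I$, then some step of the chain jumps over $I$, and $\Sigma\geq\lambda^2$.

Otherwise, some $w=u_i$ has $f(w)\in I$, and hence $r(w)\geq\lambda^2$. Choose $j$ with $w\in U_j$. One of the two ends of the chain is at $\sigma$-distance at least $\ell/2$ from $w$. Follow the chain from $w$ towards that end, and stop at the first point $w'$ with $\sigma(w,w')>\lambda/3$. By (\ref{eq_nbhd}), all the points visited before $w'$ lie in $U_j^+$. Applying Corollary \ref{cor_chart} to each of these steps, we obtain
$$\lambda^2/9\leq\rho(w,w')\lesssim|G_j(w)-G_j(w')|\lesssim\Sigma .\qedhere$$
\end{proof}

\begin{proposition}\label{prop_embed}
There is a map $\Phi$ from $\cS$ to a Euclidean space such that $|\Phi(u)-\Phi(v)|\asymp\rho(u,v)$ for all $u,v\in\cS$.
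\end{proposition}
\begin{proof}
Let $\bar\rho(u,v)$ be the infimum of $\sum_i\rho(u_{i-1},u_i)$ over all chains in $\cS$ from $u$ to $v$. This is a pseudodistance, and $\bar\rho\asymp\rho$ by Lemma \ref{lem_chain}. What follows is the usual way of embedding a finite union of embeddable sets. We only consider the indices $j$ with $U_j\neq\emptyset$.

We first extend $G_j|_{U_j}$ to a map $\Phi_j$ on $\cS$ with $|\Phi_j(u)-\Phi_j(v)|\lesssim\bar\rho(u,v)$. If $U_j^+=\cS$, take $\Phi_j=G_j$. Otherwise, let $\psi_j(u)=\bar\rho(u,\cS\setminus U_j^+)$. For $u\in U_j$, (\ref{eq_nbhd}) gives
$$|G_j(u)|\leq N_j(u)=r(u)\lesssim\psi_j(u).$$
Fix $\Gamma\lesssim1$ such that $|G_j|\leq\Gamma\psi_j$ on $U_j$. Let $\Phi_j(u)$ be the point nearest to $G_j(u)$ in the ball of centre $0$ and radius $\Gamma\psi_j(u)$. Then $\Phi_j=G_j$ on $U_j$ and $\Phi_j=0$ outside $U_j^+$. If $u$ or $v$ lies in $U_j^+$, Corollary \ref{cor_chart} gives
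$$|\Phi_j(u)-\Phi_j(v)|\leq|G_j(u)-G_j(v)|+\Gamma|\psi_j(u)-\psi_j(v)|\lesssim\bar\rho(u,v),$$
as required.

Now let $\Phi(u)$ be the collection of all the $\Phi_j(u)$ and all the numbers $\bar\rho(u,U_j)$. There are fewer than $k$ indices, so $|\Phi(u)-\Phi(v)|\lesssim\bar\rho(u,v)$. For the lower bound, choose $j$ with $u\in U_j$. For every $v'\in U_j$,
\begin{align*}
\bar\rho(u,v)&\leq\bar\rho(u,v')+\bar\rho(v',v)\lesssim|\Phi_j(u)-\Phi_j(v')|+\bar\rho(v',v)\\
&\lesssim|\Phi_j(u)-\Phi_j(v)|+\bar\rho(v',v).
\end{align*}
The infimum of $\bar\rho(v',v)$ over $v'$ is $\bar\rho(v,U_j)-\bar\rho(u,U_j)$, which is at most $|\Phi(u)-\Phi(v)|$. This finishes the proof.
\end{proof}

\section{Embedding of the doubled distance}

\subsection{From segments to convex bodies.}\label{sec-4.A}
We keep the setting of Section \ref{sec-3.B}. The next lemma says that every convex body lies near a geodesic ray from $O$ to a segment.

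\begin{lemma}\label{lem_seg}
For every normalised convex body $K\subset\R^n$, there is $u\in\cS$ with $\rho(K,u)\lesssim\rho(K,K)$.
\end{lemma}
\begin{proof}
Let $\delta$ be the maximum of $N_0$ on $K-K$, attained at $x$. Then $u=x/\delta$ lies in $\cS$, and $\rho(K,u)\leq\rho(K,K)/\delta$ by monotonicity. So we are done if $\delta\gtrsim1$.

Let $F$ be the subspace given by Lemma \ref{lem_norm} for $N_0$. Put $K'=P_FK$ and $K''=P_{F^\perp}K$. Then $\diam(K'')\lesssim\delta$, and $N_0\lesssim\delta$ on $K'-K'$. Choose in $K'-K'$ a basis of its span with maximal determinant. Both $K'$ and $-K'$ lie in translates of the parallelotope spanned by this basis, which has at most $36k^2$ vectors. Hence there is $\eta\lesssim\delta$ such that
$$q(\pm K',O)\leq\eta\qquad\text{and}\qquad\diam(K'')\leq\eta .$$

If $\eta>1/20$, then $\delta\gtrsim1$. Suppose that $\eta\leq1/20$. Since $K\subset K'+K''$, we have $q(K'',O)\geq1-\eta$, and Lemma \ref{lem_chevet} gives $q(K'',K'')\geq(1-\eta)^2-2\pi\eta^2$. On the other hand $K''\subset K+(-K')$, so (\ref{eq_fenchel}) gives $q(K'',K'')\leq\rho(K,K)+4\eta+2\eta^2$. Together these imply $\rho(K,K)\geq1/2$. As $\rho\leq2$, any $u\in\cS$ will do.
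\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose first that we are in the setting of Section \ref{sec-3.B}, and consider the convex bodies of $\R^n$. If $K$ is not a point, let $u_K$ be given by Lemma \ref{lem_seg} for the normalised multiple of $K$, and put $t_K=\rho(K,K)$. By Lemma \ref{lem_klein},
\begin{align*}
\rho(K,L)&\leq3\big(\rho(K,u_K)+\rho(u_K,u_L)+\rho(u_L,L)\big)\lesssim\rho(u_K,u_L)+t_K+t_L,\\
\rho(u_K,u_L)&\leq3\big(\rho(u_K,K)+\rho(K,L)+\rho(L,u_L)\big)\lesssim\rho(K,L)+t_K+t_L,
\end{align*}
and $t_K+t_L\leq2\rho(K,L)$. With Proposition \ref{prop_embed}, this gives
$$\rho(K,L)\asymp|\Phi(u_K)-\Phi(u_L)|+t_K+t_L,$$
including when $K=L$. Setting $a_K=q(K,O)^2$, which is $0$ if $K$ is a point, we obtain
$$q(K,L)^2\asymp a_Ka_L\left(|\Phi(u_K)-\Phi(u_L)|^2+t_K^2+t_L^2\right).$$
The right-hand side is Lorentzian by (\ref{eq_half}). Positive multiples of Lorentzian kernels are Lorentzian, so (\ref{eq_main}) holds in this case, whatever the scaling of the $C_j$.

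Now let $\cC$ be arbitrary, and fix finitely many GB bodies $K_i$. Approximate the $K_i$ and the $C_j$ by polytopes, and add to each reference polytope a small ball of a space $\R^n$, $n\geq k$, containing all of them. The constant $c$ does not depend on $n$, and the set of Lorentzian matrices of a given size is closed. Passing to a subsequence, we get a Lorentzian matrix satisfying (\ref{eq_main}) for the bodies $K_i$. For each pair $(K,L)$, (\ref{eq_main}) confines $Q(K,L)$ to a compact interval. So Tychonoff's theorem yields a single kernel $Q$ on all GB bodies.

Finally, $\beta(K,L)=Q(K,L)/\sqrt{Q(K,K)Q(L,L)}$ is a kernel of hyperbolic type on $\mathbb K_\cC$, by (\ref{eq_psd}). By \cite[\S3]{MP}, it equals $\cosh d_{\mathbb H}(\jmath(K),\jmath(L))$ for some map $\jmath$ to a real hyperbolic space. Since $\beta\asymp\cosh^2d_\cC$ and $|\log\cosh t-t|\leq\log2$ for $t\geq0$, the last assertion follows after increasing $c$.
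\end{proof}

\subsection{Consequences.}\label{sec-4.B}
The inequality (\ref{eq_chain}) is the triangle inequality for the kernel $Q$.

\begin{proof}[Proof of Corollary \ref{cor_chain}]
Suppose that (\ref{eq_main}) holds with a factor $\Lambda$ in place of $k^c$. Then each ratio in (\ref{eq_chain}) is within a factor $\Lambda^{3/2}$ of
$$\sqrt{\frac{Q(K,L)}{Q(K,M)Q(L,M)}},$$
and this function satisfies the triangle inequality by Lemma \ref{lem_klein}. So (\ref{eq_chain}) holds with the constant $\Lambda^3$.

Suppose now that $\mathbb K_\cC$ contains a disc of radius $R$ and centre $M$. Scale all the bodies so that $V_k(K,K,\cC)=1$. For two points of the boundary circle at an angle $\theta$, the law of cosines shows that the ratio in (\ref{eq_chain}) equals $1-\tanh^2R\cos\theta$. This is at most $(\cosh R)^{-2}+\theta^2/2$, and it is at least $1$ for $\theta=\pi$. Join two antipodal points by $N=\lceil\cosh R\rceil$ equal steps. Then (\ref{eq_chain}) gives $1\leq7k^c/\cosh R$.
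\end{proof}

\begin{rem}
The square in Theorem \ref{thm_main} cannot be replaced by a power $p>2$, even with a larger constant. The same argument would give a chain inequality for the ratios in (\ref{eq_chain}) raised to the power $p/2$. For unit segments in the plane and $M=B^2$, these are proportional to $|\sin\theta|^{p/2}$, whose sum along a fine chain tends to $0$.
\end{rem}

\subsection{Optimality.}\label{sec-4.C}
The example for the second part of Theorem \ref{thm_sharp} is obtained by repeatedly replacing each step of a chain by three steps of smaller total length. The elementary piece is a polytope of $\R^4$ that appears in \cite[\S1.1]{Huh}.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
(i) Write $Q_{ij}=a_ia_j(|y_i-y_j|^2+t_i^2+t_j^2)$ as in (\ref{eq_half}). Let $e$ be a unit vector orthogonal to the $y_i$, and let $Z$ be a square of side $1/2$ orthogonal to $e$ and to the $y_i$. For $\epsilon>0$, put $L_i=[0,e+\epsilon y_i]+\epsilon t_iZ$. By (\ref{eq_proj}), as $\epsilon\to0$,
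$$\V_2(L_i,L_j)=(1+o(1))\,\epsilon\,\big(|y_i-y_j|+t_i+t_j\big).$$
The square of the last factor lies between $1$ and $3$ times $|y_i-y_j|^2+t_i^2+t_j^2$. So it suffices to take $K_i=\lambda\sqrt{a_i}\,L_i$ with $\epsilon$ small and a suitable $\lambda>0$.

(ii) Let $f_1,\dots,f_4$ be the standard basis of $\R^4$, and let
$$A=\mathrm{conv}(f_1,f_2,f_3,f_4,f_1+f_3,f_2+f_4),\qquad g_{ij}=\V_4(f_i,f_j,A,A).$$
The projections of $A$ along $f_1,f_3$ and along $f_2,f_4$ are unit squares. The four other coordinate projections to planes are triangles of area $1/2$. Hence $g_{13}=g_{24}=2$, and $g_{ij}=1$ for the other pairs $i\neq j$.

Let $\cC$ be a family of $n-2$ polytopes in $\R^n$ and $q=\V_n(\cdot,\cdot,\cC)$. Let $M\subset\R^n$ be a convex body, and let $u,v\in\R^n$ satisfy $q(u,M)=q(v,M)=1$. In $\R^n\oplus\R^4$, consider the family
$$\cC'=\big(\cC,\ A,\ A,\ [0,u]+[0,f_1],\ [0,v]+[0,f_4]\big)$$
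and the kernel $q'=\V_{n+4}(\cdot,\cdot,\cC')$. If each of $n+4$ bodies lies in one of the two summands, then $\V_{n+4}$ is the product of $\V_n$ and $\V_4$ when exactly $n$ of them lie in $\R^n$, and it vanishes otherwise. Expanding the last two bodies of $\cC'$, we get for $K,L\subset\R^n$
$$q'(K,L)=q(K,L),\qquad q'(K,f_i)=q(K,u)g_{i4}+q(K,v)g_{i1},\qquad q'(f_i,f_j)=q(u,v)g_{ij}.$$
In particular $q'(f_2,M)=q'(f_3,M)=3$, and $q'(u,f_2)=q'(f_2,f_3)=q'(f_3,v)=q(u,v)$. So each point of the chain $u,\ f_2/3,\ f_3/3,\ v$ pairs to $1$ with $M$, and the values of $q'$ on its steps add up to
$$\left(\tfrac13+\tfrac19+\tfrac13\right)q(u,v)=\tfrac79\,q(u,v).$$
All the earlier values of the kernel are unchanged.

Start in $\R^2$ with the unit square $M$ and the chain $e_1,e_2$. In each round, apply this operation successively to every step of the current chain. After $l$ rounds, we have made $(3^l-1)/2$ operations and the dimension is $2\cdot3^l$. The sum along the chain is $(7/9)^l$, while the value on its two ends is still $1$. So the constant in (\ref{eq_chain}) is at least $(9/7)^l\geq3^{l/5}$.

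Given $k$, choose $l$ with $2\cdot3^l\leq k<2\cdot3^{l+1}$. Adding orthogonal unit segments to the reference family brings the dimension to $k$ and, by (\ref{eq_proj}), does not change the kernel. The constant in (\ref{eq_chain}) is thus at least $(k/6)^{1/5}$. By the proof of Corollary \ref{cor_chain}, any admissible factor $\Lambda$ in (\ref{eq_main}) satisfies $\Lambda^3\geq(k/6)^{1/5}$.
\end{proof}

\section{Projections of codimension two}\label{sec-5}
Let $C\subset\R^m$ be a convex body with non-empty interior, where $m\geq3$, and let $S_C$ be its surface area measure. By Cauchy's formula,
\begin{equation}\label{eq_cauchy}
\|x\|:=\frac{|x|\vol_{m-1}(P_{x^\perp}C)}{\vol(C)}=\int_{S^{m-1}}|(x,\theta)|\,\mathrm d\mu(\theta),\qquad\mu=\frac{S_C}{2\vol(C)},
\end{equation}
is a norm. For independent vectors $u,v$ spanning a plane $E$, put
$$p(u,v)=\frac{|u\wedge v|\vol_{m-2}(P_{E^\perp}C)}{\vol(C)} .$$
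In this situation a single chart is enough. The lower bound below is the planar case of the restricted Zhang inequality of \cite{AB}; we include the short proof.

\begin{lemma}\label{lem_one}
Let $u,v$ be independent with $\|u\|=\|v\|=1$, and let $\delta=\min_\pm\|u\pm v\|$. Then $\delta/16\leq p(u,v)\leq2\delta$.
\end{lemma}
\begin{proof}
The upper bound is Fenchel's inequality (\ref{eq_fenchel}) with $M=C$ and all reference bodies equal to $C$, since $p(u,v)=p(u,u\pm v)$.

For the lower bound, assume that $\vol(C)=1$. The function $g(x)=\vol(C\cap(C+x))$ is log-concave, with $g(0)=1$ and directional derivative $-\|x\|$ at the origin. Hence $g(x)\leq e^{-\|x\|}$. Let $B_E$ be the unit ball of $\|\cdot\|$ in $E$. By the Cauchy-Schwarz inequality and Fubini's theorem,
$$\frac1{\vol_{m-2}(P_{E^\perp}C)}\leq\int_{E^\perp}\vol_2\big(C\cap(y+E)\big)^2\,\mathrm dy=\int_Eg\leq\int_Ee^{-\|x\|}\,\mathrm dx=2\vol_2(B_E).$$
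By (\ref{eq_sign}), every point $su+tv$ of $B_E$ has $|t|\leq2/\delta$. For fixed $t$, the parameter $s$ ranges over an interval of length at most $2$. So $\vol_2(B_E)\leq8|u\wedge v|/\delta$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_proj}]
For $\|u\|=1$, define $f_u(\theta,\theta')=(u,\theta)(u,\theta')\in L^1(\mu\otimes\mu)$. With $\delta$ as in Lemma \ref{lem_one}, we have $\|f_u-f_v\|_1\leq2\delta$. Conversely, integrating $f_u-f_v$ in $\theta'$ against the sign of $(u,\theta')$ gives $\|u-sv\|\leq\|f_u-f_v\|_1$ for some $s\in\R$. By (\ref{eq_sign}), $\delta\leq2\|f_u-f_v\|_1$. With $u_i=e_i/\|e_i\|$, we have
\begin{equation}\label{eq_pij}
p_{ij}(C)=\vol(C)\,\|e_i\|\,\|e_j\|\,p(u_i,u_j).
\end{equation}
So the first assertion follows from Lemma \ref{lem_one}, with $a_i=\sqrt{\vol(C)}\,\|e_i\|$ and $f_i=f_{u_i}$.

Conversely, given distinct $f_i\in L^1$ and $\epsilon>0$, consider the norm
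$$\|x\|=\Big|\sum_ix_i\Big|+\epsilon\Big\|\sum_ix_if_i\Big\|_1+\epsilon^2\sum_i|x_i|$$
on $\R^m$. It has the form $\int|(x,\theta)|\,\mathrm d\mu$ for an even measure $\mu$ that is not concentrated on a great subsphere. By Minkowski's existence theorem \cite[\S8.2]{Sch} and a dilation, it is the norm (\ref{eq_cauchy}) of a convex body $C$. As $\epsilon\to0$,
$$\|e_i\|\to1\qquad\text{and}\qquad\min_{s\in\R}\|e_i-se_j\|=\epsilon\|f_i-f_j\|_1+O(\epsilon^2).$$
By (\ref{eq_sign}), Lemma \ref{lem_one} and (\ref{eq_pij}), for small $\epsilon$ the number $p_{ij}(C)$ is within an absolute factor of $\epsilon\vol(C)\|f_i-f_j\|_1$. Finally, the diagonal map with entries $\tau/a_i$ multiplies $p_{ij}(C)$ by $\tau^{m-2}a_ia_j/(a_1\cdots a_m)$. Since $m\geq3$, a suitable choice of $\tau>0$ completes the proof.
\end{proof}

\end{document}
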